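# Frobenius push-forwards on quadrics from a square-zero operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Achinger's formulas for the Frobenius push-forwards of line bundles and spinor bundles on a smooth quadric, in every positive characteristic. Modulo linear parameters, the coordinate ring of the quadric is $k[x]/(x^2)$. Under this reduction, a line bundle $\mathcal O(t)$ becomes a Jordan block of size two, a spinor bundle becomes a sum of blocks of size one, and Frobenius push-forward replaces $x$ by $x^q$. Counting blocks gives the formulas. We also include a short proof of the classical structure theorem on which the statement rests.

## 1. The theorem

Let $k$ be an algebraically closed field of characteristic $p>0$. Fix $q=p^s$ and $n\ge1$. Put $N=n+1$, $P=k[x_0,\dots,x_N]$, and

$$
f=\begin{cases}x_0^2+x_1x_2+\dots+x_nx_{n+1},& n\text{ odd},\\ x_0x_1+x_2x_3+\dots+x_nx_{n+1},& n\text{ even}.\end{cases}
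$$

Let $R=P/(f)$, and let $F$ be the absolute Frobenius of the smooth quadric $Q=\operatorname{Proj}R$.

Modules are graded, with $L(t)_d=L_{t+d}$, so $k(t)$ lies in degree $-t$. For a vector bundle $\mathcal E$ on $Q$, write $\Gamma_*(\mathcal E)=\bigoplus_dH^0(\mathcal E(d))$. The bundle is *arithmetically Cohen–Macaulay* (ACM) if $H^i(\mathcal E(d))=0$ for $0<i<n$ and all $d$.

**Spinor bundles.** As in [Ac], set $\varphi_{-1}=\psi_{-1}=\varphi_0=(x_0)$, $\psi_0=(x_1)$, and

$$
\varphi_n=\begin{pmatrix}\varphi_{n-2}&x_nI\\x_{n+1}I&-\psi_{n-2}\end{pmatrix},\qquad
\psi_n=\begin{pmatrix}\psi_{n-2}&x_nI\\x_{n+1}I&-\varphi_{n-2}\end{pmatrix}.\tag{1}
$$

These matrices have size $r=2^{\lfloor (n+1)/2\rfloor}$ and satisfy $\varphi_n\psi_n=\psi_n\varphi_n=fI$. View them as injections $P(-2)^r\to P(-1)^r$. Their cokernels are $R$-modules, and the associated sheaves are the *spinor bundles*. By the cohomology of line bundles on $\mathbb P^N$, these bundles are ACM and $\Gamma_*$ recovers the cokernels. Likewise, $\mathcal O$ is ACM and $\Gamma_*(\mathcal O)=R$.

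For odd $n$ we have $\varphi_n=\psi_n$, so there is one spinor bundle $\Sigma$, and we put $\mathsf S=\Sigma$. For even $n$ there are two, $\Sigma_+$ and $\Sigma_-$, and we put $\mathsf S=\Sigma_+\oplus\Sigma_-$. Let

$$
Z=\Gamma_*(\mathsf S),\qquad m=2^{\lfloor n/2\rfloor+1}.
$$

Thus $m=r$ for odd $n$, and $m=2r$ for even $n$.

**The multiplicity spaces.** For a graded $R$-module $L$, define

$$
A(L)=L/(x_0^q+x_1^q,\,x_2^q,\dots,x_N^q)L .
$$

Let $\xi$ be multiplication by $x_0^q$ on $A(L)$. In $R$ we have $x_0^2\in(x_0+x_1,x_2,\dots,x_N)$, and taking $q$-th powers gives $\xi^2=0$. Put

$$
C(L)=A(L)/\ker\xi,\qquad M(L)=\ker\xi/\operatorname{im}\xi .
$$

**Theorem 1** (Achinger [Ac, Theorem 1]). *Let $(\mathcal E,L)$ be $(\mathcal O,R)$ or $(\mathsf S,Z)$. For every $a\in\mathbb Z$,*

$$
F^s_*(\mathcal E(a))\;\cong\;\bigoplus_{t\in\mathbb Z}\mathcal O(t)^{\oplus\dim C(L)_{a-tq}}\;\oplus\;\bigoplus_{t\in\mathbb Z}\mathsf S(t)^{\oplus\frac1m\dim M(L)_{a-(t-1)q}} .
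$$

The modules $C(R),M(R),C(Z),M(Z)$ are called $C^{(s)},M^{(s)},\widetilde C^{(s)},\widetilde M^{(s)}$ in [Ac]. The exponents above are therefore exactly the four formulas given there for $\beta^s,\gamma^s,\delta^s,\varepsilon^s$.

## 2. Previous work and what is new

The starting point of the subject is the following theorem of Knörrer [Kn] and Buchweitz–Eisenbud–Herzog [BEH]. It does not involve Frobenius.

**Theorem 2.** *Every ACM bundle on $Q$ is a direct sum of twists of $\mathcal O$ and twists of spinor bundles. The spinor bundles are indecomposable, and $\Sigma_+\not\cong\Sigma_-$.*

Frobenius push-forward preserves the ACM property, so the problem is to find the multiplicities. Langer [La] studied push-forwards of line bundles for odd $p$, with explicit formulas for $s=1$. Achinger [Ac] proved Theorem 1 for all $p$ and $s$, assuming $n>2$. He then applied it to non-vanishing and tilting questions, which we do not revisit. Later work such as [Tr, Ra] relies on his results, and I know of no other proof of the full theorem.

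Starting from Theorem 2, the proof in [Ac, §§2–4] has four stages:

1. It computes $H^1$ of the twists of $F^{s*}(\Omega^1_{\mathbb P^N}|_Q)$ and of $\mathsf S\otimes F^{s*}(\Omega^1_{\mathbb P^N}|_Q)$.
2. It derives alternating-sum formulas for the Hilbert functions of several auxiliary modules.
3. It substitutes these into an identity of Hilbert polynomials and simplifies using three summation lemmas.
4. It bounds the number of possible twists, and extracts the multiplicities from the linear independence of shifted binomial polynomials.

**The contribution of this paper is the proof in Section 3.** It replaces all four stages by one isomorphism of graded $k[x]/(x^2)$-modules, equation (4) below. The same argument counts the line bundle and spinor summands in the push-forward of any ACM bundle, and it needs no restriction on $n$.

Two ingredients have precedents. Reducing modulo parameters and using a socle element to count the free summands of $F^s_*R$ is familiar from the theory of the $F$-signature of Gorenstein rings [HL, WY]. The point here is that on a quadric the same reduction, taken with its grading, also determines the spinor multiplicities and every twist. The use of an involution to show that $\Sigma_+$ and $\Sigma_-$ occur equally often appears in Rączka [Ra, §4]. That equality is implicit in [Ac].

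A reader who grants Theorem 2, as [Ac] does, needs only Section 3. Section 4 proves Theorem 2, so that the whole argument rests only on textbook facts. One of these is the Krull–Schmidt theorem [At]: a vector bundle on a projective variety is a direct sum of indecomposable bundles, unique up to order and isomorphism.

## 3. Proof of Theorem 1

Put $\mathfrak a=(x_0+x_1,x_2,\dots,x_N)$ and $x=x_0$. Modulo these linear forms, $f$ becomes $\pm x^2$, so

$$
\Lambda:=R/\mathfrak a=k[x]/(x^2).
$$

For a vector bundle $\mathcal G$ on $Q$, define the graded $\Lambda$-module

$$
\rho(\mathcal G)=\Gamma_*(\mathcal G)/\mathfrak a\,\Gamma_*(\mathcal G).
$$

The functor $\rho$ commutes with direct sums and twists.

**Step 1: reduce the summands.** By (1), the matrices $\varphi_n$ and $\psi_n$ become diagonal modulo $\mathfrak a$, with diagonal entries $\pm x$. Hence

$$
\rho(\mathcal O)=\Lambda,\qquad \rho(\Sigma')=k(-1)^r\quad\text{for each spinor bundle }\Sigma'.\tag{2}
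$$

**Step 2: reduce the push-forward.** Let $\mathcal E$ be any ACM bundle, let $L=\Gamma_*(\mathcal E)$, and let $\mathcal G=F^s_*(\mathcal E(a))$. Since $F$ is finite and flat, $\mathcal G$ is a vector bundle, and the projection formula gives

$$
H^i(\mathcal G(d))=H^i(\mathcal E(a+dq)).
$$

So $\mathcal G$ is ACM, and $\Gamma_*(\mathcal G)_d=L_{a+dq}$. Under this identification, a form $g\in R$ acts as multiplication by $g^q$. Therefore

$$
\rho(\mathcal G)_d=A(L)_{a+dq},\qquad\text{with $x$ acting as $\xi$.}\tag{3}
$$

Scalars also act through their $q$-th powers. This changes no dimensions, because $k$ is perfect.

**Step 3: compare.** Decompose $\mathcal G$ by Theorem 2. Let $b_t$ be the number of summands $\mathcal O(t)$, and let $c_t$ be the number of summands that are spinor bundles twisted by $t$. By (2) and (3),

$$
\bigoplus_d A(L)_{a+dq}\;\cong\;\bigoplus_t\Lambda(t)^{b_t}\;\oplus\;\bigoplus_t k(t-1)^{rc_t}.\tag{4}
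$$

Here the left side is graded by $d$, and $\xi$ on the left corresponds to $x$ on the right.

On the right, the quotient by $\ker x$ is $\bigoplus_tk(t)^{b_t}$, and $\ker x/\operatorname{im}x$ is $\bigoplus_tk(t-1)^{rc_t}$. Taking degree $-t$ in the first and degree $1-t$ in the second gives

$$
b_t=\dim C(L)_{a-tq},\qquad rc_t=\dim M(L)_{a-(t-1)q}.\tag{5}
$$

For odd $n$ we have $\mathsf S=\Sigma$ and $m=r$, so the theorem follows.

**Step 4: pair the spinor bundles when $n$ is even.** Let $\sigma$ be the involution of $Q$ exchanging $x_0$ and $x_1$. It preserves $\mathcal O(1)$. By (1), it exchanges $\varphi_n$ with $\psi_n$, and hence $\Sigma_+$ with $\Sigma_-$.

If $\mathcal E$ is $\mathcal O$ or $\mathsf S$, then $\sigma_*\mathcal E\cong\mathcal E$. Since $\sigma F=F\sigma$, also $\sigma_*\mathcal G\cong\mathcal G$. By Krull–Schmidt, $\Sigma_+(t)$ and $\Sigma_-(t)$ each occur $c_t/2$ times in $\mathcal G$. Together they form

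$$
\frac{c_t}{2}=\frac1m\dim M(L)_{a-(t-1)q}
$$

copies of $\mathsf S(t)$. ∎

## 4. A proof of Theorem 2

The classical theorem also follows by reduction to $\Lambda$. The idea is to recover a module as a summand of a syzygy of its reduction. This device goes back to Knörrer [Kn] and Herzog–Popescu [HP], and the lemma below is a graded special case of a formula of Takahashi [Ta, §2]. We prove it directly.

**Parameters.** Put

$$
\mathbf z=(z_1,\dots,z_N)=\begin{cases}(x_1,x_2,\dots,x_N),&n\text{ odd},\\(x_0+x_1,x_2,\dots,x_N),&n\text{ even}.\end{cases}
$$

As in Step 1, $R/\mathbf zR=\Lambda$ and $Z/\mathbf zZ=k(-1)^m$. In every characteristic, each $z_i$ equals $\partial f$ for a derivation $\partial$ of $P$ with constant coefficients: either some $\partial/\partial x_j$, or $\partial/\partial x_0+\partial/\partial x_1$.

**Periodic resolutions** [Ei]. Let $\mathcal E$ be an ACM bundle. Then $L=\Gamma_*(\mathcal E)$ is a finitely generated maximal Cohen–Macaulay $R$-module, so $\mathbf z$ is a regular sequence on $L$. By the Auslander–Buchsbaum formula, $L$ is the cokernel of an injective homogeneous square matrix $\varphi$ over $P$. Since $fL=0$, there is a homogeneous matrix $\psi$ with $\varphi\psi=\psi\varphi=fI$.

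Reducing modulo $f$ gives a doubly infinite complex of graded free $R$-modules

$$
T:\quad\cdots\longrightarrow T_2\xrightarrow{\ \psi\ }T_1\xrightarrow{\ \varphi\ }T_0\xrightarrow{\ \psi\ }T_{-1}\longrightarrow\cdots .
$$

It is exact: over $P$, the equation $\varphi v=fw=\varphi\psi w$ implies $v=\psi w$, and the same holds with $\varphi$ and $\psi$ exchanged. Put $L^{(j)}=\operatorname{coker}(T_{j+1}\to T_j)$, so that $L^{(0)}=L$.

For $L=R$, take $(\varphi,\psi)=(f,1)$. Then each $L^{(j)}$ is zero or a shift of $R$. For $L=Z$, take $(\varphi_n,\psi_n)$ if $n$ is odd, and $(\varphi_n\oplus\psi_n,\ \psi_n\oplus\varphi_n)$ if $n$ is even. Then $L^{(j)}\cong Z(-j)$.

By an *$N$-th syzygy* of a module we mean the cokernel of the differential from position $N+1$ to position $N$ in a resolution by finitely generated graded free modules. By Schanuel's lemma, any two $N$-th syzygies of a module become isomorphic after adding free summands.

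**Lemma.** *The module*

$$
W(L)=\bigoplus_{j=0}^N L^{(N-j)}(-j)^{\oplus\binom Nj}
$$

*is an $N$-th syzygy of $L/\mathbf zL$ over $R$.*

*Proof.* Write $z_i=\partial f$ and differentiate $\varphi\psi=\psi\varphi=fI$:

$$
(\partial\varphi)\psi+\varphi(\partial\psi)=z_iI=(\partial\psi)\varphi+\psi(\partial\varphi).
$$

Thus multiplication $z_i:T(-1)\to T$ is null-homotopic, so its cone is isomorphic to the cone of the zero map. Writing $K$ for the Koszul complex and $T[j]_i=T_{i-j}$, this says

$$
T\otimes K(z_i)\cong T\oplus T(-1)[1].
$$

Applying this to $z_1,\dots,z_N$ in turn gives

$$
T\otimes K(\mathbf z)\cong\bigoplus_{j=0}^N T(-j)[j]^{\oplus\binom Nj}.
$$

The differential of this complex from position $N+1$ to position $N$ has cokernel $W(L)$.

Since $K(\mathbf z)$ occupies positions $0,\dots,N$, the complex $T\otimes K(\mathbf z)$ agrees with $T_{\ge0}\otimes K(\mathbf z)$ in positions $\ge N$. The latter is a free resolution of $L/\mathbf zL$, because $T_{\ge0}$ resolves $L$ and $\mathbf z$ is regular on $L$. ∎

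**Every ACM bundle is a summand of a sum of twists of $\mathcal O$ and $\mathsf S$.** The module $L/\mathbf zL$ is a finite-dimensional graded vector space with a square-zero operator $x$ of degree one. It is therefore a direct sum of shifts of $\Lambda$ and $k$. Since $R/\mathbf zR=\Lambda$ and $Z/\mathbf zZ=k(-1)^m$, there is a finite direct sum $L'$ of shifts of $R$ and $Z$ with

$$
(L/\mathbf zL)^{\oplus m}\cong L'/\mathbf zL'.
$$

Form $W(L')$ using the factorizations chosen above for $R$ and $Z$. It is then a direct sum of shifts of $R$ and $Z$. By the lemma, $W(L)^{\oplus m}$ and $W(L')$ are $N$-th syzygies of the same module, so they become isomorphic after adding free summands.

The term $j=N$ of $W(L)$ is $L(-N)$. Passing to sheaves, we see that $\mathcal E$ is a direct summand of a finite direct sum of twists of $\mathcal O$ and $\mathsf S$.

**The spinor bundles are indecomposable and distinct.** A morphism between spinor bundles induces a degree-zero map of their section modules. This map lifts to the linear presentations, giving constant matrices $U,V$ with

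$$
U\alpha=\beta V,\qquad \alpha,\beta\in\{\varphi_n,\psi_n\}.
$$

We claim that $U=V=cI$ for some $c\in k$. For the $1\times1$ matrices of index $-1$ or $0$ this is clear. For $n\ge1$, write $U$ and $V$ in blocks as in (1). Comparing the coefficients of $x_n$ and of $x_{n+1}$ gives

$$
U=\begin{pmatrix}U_1&0\\0&U_2\end{pmatrix},\qquad V=\begin{pmatrix}U_2&0\\0&U_1\end{pmatrix}.
$$

The upper left block of $U\alpha=\beta V$ now reads $U_1\alpha'=\beta'U_2$, with $\alpha',\beta'\in\{\varphi_{n-2},\psi_{n-2}\}$. By induction $U_1=U_2=cI$, which proves the claim.

Thus a spinor bundle has only scalar endomorphisms, and so it is indecomposable. If $\alpha\ne\beta$, then $c\alpha=c\beta$ forces $c=0$. Hence $\Sigma_+\not\cong\Sigma_-$.

We have shown that $\mathcal E$ is a summand of a direct sum of indecomposable bundles, each a twist of $\mathcal O$ or of a spinor bundle. By Krull–Schmidt, $\mathcal E$ is itself such a direct sum. This proves Theorem 2. ∎

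## References

[Ac] P. Achinger, *Frobenius push-forwards on quadrics*, Comm. Algebra 40 (2012); arXiv:1005.0594. Numbering follows the arXiv version.

[At] M. F. Atiyah, *On the Krull–Schmidt theorem with application to sheaves*, Bull. Soc. Math. France 84 (1956).

[BEH] R.-O. Buchweitz, D. Eisenbud and J. Herzog, *Cohen–Macaulay modules on quadrics*, in Lecture Notes in Math. 1273, Springer, 1987.

[Ei] D. Eisenbud, *Homological algebra on a complete intersection, with an application to group representations*, Trans. Amer. Math. Soc. 260 (1980).

[HL] C. Huneke and G. Leuschke, *Two theorems about maximal Cohen–Macaulay modules*, Math. Ann. 324 (2002); arXiv:math/0404204.

[HP] J. Herzog and D. Popescu, *Thom–Sebastiani problems for maximal Cohen–Macaulay modules*, Math. Ann. 309 (1997).

[Kn] H. Knörrer, *Cohen–Macaulay modules on hypersurface singularities I*, Invent. Math. 88 (1987).

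[La] A. Langer, *D-affinity and Frobenius morphism on quadrics*, Int. Math. Res. Not. (2008); arXiv:0707.0915.

[Ra] F. Rączka, *D-affinity of quadrics revisited*, arXiv:2601.13340 (2026).

[Ta] R. Takahashi, *Classifying thick subcategories of the stable category of Cohen–Macaulay modules*, Adv. Math. 225 (2010); arXiv:0908.0107.

[Tr] V. Trivedi, *The Hilbert–Kunz density functions of quadric hypersurfaces*, arXiv:2109.11784.

[WY] K.-i. Watanabe and K.-i. Yoshida, *Minimal relative Hilbert–Kunz multiplicity*, Illinois J. Math. 48 (2004).
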